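\documentclass{amsart}
\usepackage{fullpage,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\newcommand{\Rips}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Tel}{\mathcal{T}}
\newcommand{\Nrv}{\mathcal{N}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\operatorname{KL}}

\title{A Sparse Nerve Theorem for Arbitrary Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The persistent homology of the Vietoris--Rips filtration of $n$ points in degrees at most $k$ is computed from a complex with about $n^{k+2}$ simplices. For general metric spaces, the known size bounds for constant-factor approximations also have an exponent linear in $k$, and this is unavoidable for factors below $\sqrt2$. We show that a sublinear exponent is always possible. For fixed $k$, every $n$-point metric space has a $3$-approximation of size $n^{O(k/\log k)}$ and, for each $t$, a $(2t+1)$-approximation of size $n^{O_t(k/(\log k)^t)}$. Its barcode can be computed within a time bound of the same form. We replace each Rips complex by the nerve of a cover, chosen so that the cover elements meeting at a point are nearly determined by a small sample of nearby vertices. The existence of such covers follows from an entropy inequality for exchangeable sequences.
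\end{abstract}
\maketitle

\section{Introduction}

The Vietoris--Rips filtration is the standard way to assign persistent homology to a finite metric space. Homology in degrees at most $k$ depends on its $(k+1)$-skeleton, which for $n$ points has about $n^{k+2}$ simplices. For low-dimensional data, almost all of these can be avoided.

\begin{theorem}[Sheehy \cite{Sheehy}]
The Rips filtration of $n$ points of doubling dimension $d$ has a $(1+\varepsilon)$-approximation in degrees at most $k$ of size $\varepsilon^{-O(kd)}n$.
\end{theorem}

A general way to make a complex smaller is to cover it and pass to the nerve. Govc and Skraba \cite{GS} proved that this changes persistent homology by a bounded amount when the intersections of the cover are approximately acyclic. Their motivation was to compute with a coarse nerve in place of the original complex. This raises a second question: how small can such a nerve be made? We study this question for Rips filtrations with no assumption on the metric.

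In this generality, Choudhary, Kerber and Raghvendra \cite{CKR} obtained polynomial size with an approximation factor polylogarithmic in $n$. Leit\~ao \cite{Leitao} used covers to obtain the factor $3$, without a size bound. The closest result to ours is the following.

\begin{theorem}[Chubet, Raghvendra and Sheehy {\cite[Theorem 15]{CRS}}]
For each $j\geq1$, the Rips filtration of an $n$-point metric space in general position has a $2^{j-1}\sqrt{2j-1}$-approximation with $O\big((jn^{2j/(2j-1)})^{(p+1)/2}\big)$ simplices of dimension $p$.
\end{theorem}

For the $(k+1)$-skeleton, this exponent exceeds $k/2$ whatever the factor. One can also take the nerve of a sparse cover of Awerbuch and Peleg \cite{AP}. Its multiplicity is about $n^{1/j}$ at a distortion $O(j)$, so the resulting exponent is again linear in $k$. In the other direction, the examples of McCabe \cite{McCabe} show that the exponent is at least $k+1$ for factors below $\sqrt2$, and that it exceeds $1$ for every constant factor.

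Our main result is that the linear dependence on $k$ is not necessary. Informally:

\begin{result}
Fix $t\geq1$ and $k\geq 2$. The Rips filtration of any $n$-point metric space has a $(2t+1)$-approximation in degrees at most $k$ of size
\[
C(k)\, n^{O_t\left(k/(\log k)^t\right)} .
\]
Its barcode can be computed by a randomized algorithm within a time bound of the same form.
\end{result}

To our knowledge, these are the first bounds of the form $n^{o(k)}$ at a constant factor, for either size or time. They imply that every metric space has only $n^{o(k)}$ bars in degree $k$ whose ratio of death to birth exceeds $3$, although it may have about $n^{k+1}$ bars of ratio $2$. A sublinear exponent cannot be reached by moving each point to a nearby landmark (Proposition~\ref{prop:landmark}).

We instead assign a nearby point, or \emph{center}, to each \emph{simplex}. This defines a cover of the Rips complex. Its nerve is small if a random sample of the vertices of a simplex confines the center to a short list, because a few samples then account for all the centers along a chain of faces. This property resembles global stability in learning theory \cite{BLM}. To achieve it, we repeatedly replace the center by a draw from its conditional distribution given a sample. Each replacement moves the center one step further away and divides its unpredictable information by about $\log k$.

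The main new ingredient is Lemma~\ref{lem:resample}. It says that information present in every part of a sample can be recovered from a fresh sample. Its proof combines the conditioning argument of Montanari \cite{Montanari} and of Raghavendra and Tan \cite{RT} with conditional copies in the sense of Zhang and Yeung \cite{ZY}. We also use multiplicative weights \cite{FS}, sampling with shared randomness as in \cite{HJMR}, and a tower over geometrically spaced scales as in \cite{DFW,CKR}.

We define stable centers in Section~\ref{sec:centers} and prove the entropy inequality in Section~\ref{sec:resample}. We then construct the centers (Section~\ref{sec:construct}) and turn them into a sparse nerve (Section~\ref{sec:nerve}). The main theorems are in Section~\ref{sec:main}, followed by applications and lower bounds.

\section{Preliminaries}

Throughout, $(X,d)$ is a metric space with $n\geq2$ points. Logarithms are natural, and homology has coefficients in a field. Implied constants are absolute unless a subscript indicates otherwise.

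\subsection{Complexes and interleavings}

The Rips complex $\Rips(r)$ consists of the nonempty subsets of $X$ of diameter at most $r$. For a given degree bound $k$, we write $\Rips'(r)$ for the subcomplex of simplices with at most $k+2$ vertices. The inclusion identifies $\Hg_q(\Rips'(r))$ with $\Hg_q(\Rips(r))$ for $q\leq k$. A \emph{flag} is a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ of simplices. Flags are the simplices of the barycentric subdivision.

Two persistence modules $\mathsf M,\mathsf N$ indexed by $r>0$ are \emph{$c$-interleaved} if there are natural maps $\mathsf M(r)\to\mathsf N(cr)$ and $\mathsf N(r)\to\mathsf M(cr)$ whose two composites are structure maps. On a logarithmic scale this is the usual $(\log c)$-interleaving, so the barcodes are within bottleneck distance $\log c$ on that scale.

\begin{definition}
A \emph{$c$-approximation in degrees at most $k$} is a finite CW complex $\Tel$, filtered by subcomplexes $\Tel(r)$, such that $\Hg_q(\Tel(\cdot))$ and $\Hg_q(\Rips(\cdot))$ are $c$-interleaved for all $q\leq k$. Its \emph{size} is its number of cells.
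\end{definition}

\subsection{Entropy}

We write $H$ for Shannon entropy, $I$ for mutual information, and $\KL(p\|q)=\sum_y p(y)\log(p(y)/q(y))$. We use the chain rule, the fact that conditioning does not increase entropy, and the joint convexity of $\KL$; see \cite{CT}. For any random variables with finite range,
\begin{equation}\label{eq:basic}
H(V\mid Z)\leq H(V\mid U,Z)+H(V\mid B,Z)-H(V\mid U,B,Z)+I(U;B\mid Z).
\end{equation}
This is a rearrangement of $I(V;U\mid Z)\leq I(V,B;U\mid Z)=I(B;U\mid Z)+I(V;U\mid B,Z)$.

A finite random sequence is \emph{exchangeable} if its law is invariant under permutations of its entries.

\subsection{Multiplicative weights}

We use the following constructive form of the minimax theorem. It is \cite[Theorem 2.2]{CBL} applied to the losses $1-\ell_i/b$.

\begin{theorem}\label{thm:hedge}
Let $\Omega$ be a finite set with at least two elements, $b>0$, $T=\lceil b^2\log|\Omega|\rceil$ and $\eta=b^{-1}\sqrt{8\log|\Omega|/T}$. For $i=1,\dots,T$, let $\pi_i$ be the distribution on $\Omega$ proportional to $\exp(\eta\sum_{j<i}\ell_j)$, and let $\ell_i:\Omega\to[0,b]$ be any function, possibly depending on $\pi_i$. Then
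\[
\max_{z\in\Omega}\frac1T\sum_{i=1}^T\ell_i(z)\leq 1+\frac1T\sum_{i=1}^T\EE_{\pi_i}\ell_i .
\]
\end{theorem}

\section{Stable Centers}\label{sec:centers}

We first consider centers chosen at random from a sample of vertices.

\begin{definition}
A \emph{rule with $a$ inputs} assigns to each $\alpha\in X^a$ a probability distribution $P_\alpha$ on $X$. It has \emph{radius} $\rho$ if every point in the support of $P_\alpha$ is within distance $\rho$ of some entry of $\alpha$.
\end{definition}

Let $\xi$ be an exchangeable sequence in $X$ and let $A$ consist of its first $a$ entries. Draw $Y$ from $P_A$ using fresh randomness. If $Z$ consists of $m$ entries of $\xi$ outside $A$, we define the \emph{excess} of the rule by
\[
g_P(m)=H(Y\mid Z)-H(Y\mid A).
\]
By exchangeability this does not depend on which entries form $Z$. It is nonincreasing in $m$. It is also nonnegative, since $H(Y\mid A)=H(Y\mid\xi)$. The excess measures how much the center reveals about its inputs beyond what $m$ other vertices reveal. We regard a rule as stable if its excess is much smaller than $\log n$.

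\subsection{Parameters}\label{sec:param}

For integers $k\geq2$ and $t\geq1$, put
\begin{equation}\label{eq:delta}
\delta=\delta(k,t)=\frac{20000\,t^2\log(t+1)}{\log k}.
\end{equation}
In Sections~\ref{sec:construct} and~\ref{sec:nerve} we assume $\delta\leq\frac12$, and we set
\[
K=32t+1,\qquad J=\lceil k^{1/(16t)}\rceil,\qquad L=\Big\lfloor\frac{\log k}{16t\log K}\Big\rfloor,\qquad M=(K^{L+1}J)^t .
\]

\begin{lemma}\label{lem:param}
We have $3K/L\leq\delta$, $\ J^{K-1}\geq k^2$, $\ M\leq k^{1/4}$ and $\delta^t\geq k^{-1/100}\geq 6/k$.
\end{lemma}

\begin{proof}
Since $\log K\leq6\log(t+1)$, the number rounded down in the definition of $L$ is at least $20000t/(96\delta)$. Hence $L\geq20000t/(192\delta)\geq2$, and $K\leq33t$ gives the first claim. The second is immediate.

Next, $2K\leq K^L\leq k^{1/(16t)}$ and $J\leq2k^{1/(16t)}$. Thus $K^{L+1}J\leq k^{3/(16t)}$, which gives the third claim.

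Finally, $\delta\leq\frac12$ implies $t\leq\sqrt{\log k}/100$, while $\delta\geq1/\log k$. Therefore $t\log(1/\delta)\leq t\log\log k\leq(\log k)/100$. The last inequality of the lemma holds because $\log k\geq10^4$.
\end{proof}

\section{A Resampling Inequality}\label{sec:resample}

Suppose a random variable is computed from several blocks of a sample, and that each block alone predicts it almost as well as all of them together. We show that blocks which were not used to compute it also predict it well. In this section $K$, $J$ and $m$ are arbitrary positive integers.

\begin{lemma}\label{lem:resample}
Let $\xi$ be an exchangeable sequence in $X$ containing disjoint blocks $B_1,\dots,B_K$ and $C_1,\dots,C_{K^2J}$, each of $m$ entries. Put $A=(B_1,\dots,B_K)$ and $Z=(C_1,\dots,C_{K^2J})$. Let $W\in X$ be conditionally independent of $\xi$ given $A$, and let $h=H(W\mid A)$. If $H(W\mid B_j)\leq h+\varphi$ for all $j$, then
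\[
H(W\mid Z)\leq h+3\Big(K\varphi+\frac{m\log n}{J^{K-1}}\Big).
\]
\end{lemma}

\begin{proof}
Write $Z_l=(C_1,\dots,C_l)$. For a subsequence $F$ of $\xi$, a \emph{copy of $W$ over $F$} is a variable drawn with fresh randomness from the conditional law of $W$ given $F$. Its joint law with $F$ is that of $(W,F)$. Since $H(W\mid F)\geq H(W\mid\xi)=h$, a tuple of $p$ copies over $F$ has entropy at least $ph$, even conditionally on $\xi$ and on any other copies.

Define $e_1=\varphi+m(\log n)/J^{K-1}$ and $e_{j+1}=(1+1/K)e_j+\varphi$. We prove the following by induction on $j=1,\dots,K$.

\smallskip\noindent
\textbf{Claim.} There is an $l\leq(j-1)KJ$ such that a tuple $U$ of $p=J^{K-j}$ copies of $W$ over $F=(B_1,\dots,B_j,Z_l)$ satisfies $H(U\mid Z_l)\leq p(h+e_j)$.
\smallskip

For $j=1$ we take $l=0$. Then $H(U)\leq H(B_1)+H(U\mid B_1)\leq m\log n+p(h+\varphi)$, as required.

Suppose the claim holds for some $j<K$, with $l,p,F,U$ as stated. By the chain rule,
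\[
\sum_{i=l}^{l+KJ-1}I(U;C_{i+1}\mid Z_i)=H(U\mid Z_l)-H(U\mid Z_{l+KJ})\leq p(h+e_j)-ph=pe_j .
\]
Choose an index $i$ whose term is at most $pe_j/(KJ)$. Exchanging $C_{i+1}$ with $B_{j+1}$ preserves the law of $\xi$ and fixes both $F$ and $Z_i$. Since $U$ is drawn from $F$ alone, with $p'=p/J$ we obtain
\begin{equation}\label{eq:a}
I(U;B_{j+1}\mid Z_i)\leq p'e_j/K .
\end{equation}

Let $V=(V_1,\dots,V_{p'})$ be copies of $W$ over $(B_1,\dots,B_{j+1},Z_i)$. This subsequence contains $F$, so $(V_1,F)$ has the law of $(W,F)$. Moreover, $U$ is conditionally independent of $(\xi,V)$ given $F$. Hence $U_1,\dots,U_p,V_1$ are conditionally independent and identically distributed given $F$. In particular, they are exchangeable conditionally on $Z_l$. It follows that
\[
H(V_1\mid U,Z_l)\leq H(U_s\mid U_1,\dots,U_{s-1},Z_l)\qquad\text{for }s=1,\dots,p .
\]
Averaging over $s$ gives $H(V_1\mid U,Z_l)\leq h+e_j$. The same holds for each entry of $V$, so
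\begin{equation}\label{eq:b}
H(V\mid U,Z_i)\leq p'(h+e_j).
\end{equation}
The hypothesis on $B_{j+1}$ and the lower bound for copies give
\begin{equation}\label{eq:c}
H(V\mid B_{j+1},Z_i)\leq p'(h+\varphi)\qquad\text{and}\qquad H(V\mid U,B_{j+1},Z_i)\geq p'h .
\end{equation}
Substituting \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} into \eqref{eq:basic} yields $H(V\mid Z_i)\leq p'(h+e_{j+1})$. As $i\leq jKJ$, the claim follows.

For $j=K$ there is a single copy, whose joint law with $Z_l$ is that of $(W,Z_l)$. Thus $H(W\mid Z)\leq H(W\mid Z_l)\leq h+e_K$. Finally,
\[
e_K\leq(1+1/K)^{K-1}\big(e_1+(K-1)\varphi\big)\leq3\Big(K\varphi+\frac{m\log n}{J^{K-1}}\Big).\qedhere
\]
\end{proof}

\section{Constructing Stable Centers}\label{sec:construct}

Fix a scale $r>0$ and the parameters of Section~\ref{sec:param}. Let $\Omega\subseteq X^{2M}$ be the set of tuples whose entries have pairwise distances at most $r$, and put
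\[
f=2\delta^t\log n .
\]
We first find a stable rule for a given distribution of samples.

\begin{proposition}\label{prop:bayes}
For every exchangeable sequence $\xi$ with values in $\Omega$, there is a rule $P$ with $M$ inputs and radius $tr$ such that $g_P(M)\leq f$.
\end{proposition}

\begin{proof}
Let $m_i=(K^{L+1}J)^i$, $f_0=\log n$ and $f_{i+1}=\delta f_i+3(\log n)/k$. For $i=0,\dots,t$ we construct a rule of radius $ir$, with at most $M$ inputs, whose excess at $m_i$ is at most $f_i$. For $i=0$, take the rule that returns its only input.

Let $i<t$ and let $P$ be such a rule, with inputs $A$ and output $Y$. The differences $g_P(m)-g_P(Km)$ for $m=m_i,Km_i,\dots,K^{L-1}m_i$ have sum at most $f_i$. Choose one of these $m$ with
\[
\varphi:=g_P(m)-g_P(Km)\leq f_i/L .
\]
Let $Z$ consist of $Km$ entries of $\xi$ outside $A$. Define a rule $P'$ with $Km$ inputs by letting $P'_z$ be the conditional law of $Y$ given $Z=z$. If $z$ has probability zero, let $P'_z$ be the point mass at its first entry. The point $Y$ is within $ir$ of an entry of $A$, and that entry is within $r$ of every entry of $Z$. Hence $P'$ has radius $(i+1)r$.

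Apply $P'$ to the first $Km$ entries $A'=(B_1,\dots,B_K)$ of $\xi$, and call the output $W$. By exchangeability, $(W,A')$ has the same law as $(Y,Z)$. Therefore
\[
H(W\mid B_j)-H(W\mid A')=g_P(m)-g_P(Km)=\varphi\qquad\text{for all }j.
\]
Since $Km\leq K^2Jm\leq m_{i+1}\leq M$, the sequence $\xi$ is long enough for Lemma~\ref{lem:resample}. Together with Lemma~\ref{lem:param}, it gives
\[
g_{P'}(m_{i+1})\leq g_{P'}(K^2Jm)\leq\frac{3K}{L}f_i+\frac{3M\log n}{J^{K-1}}\leq f_{i+1}.
\]
This completes the induction. We have $m_t=M$ and $f_t\leq(\delta^t+6/k)\log n\leq f$. Adding inputs that the rule ignores brings their number to $M$.
\end{proof}

Next we remove the dependence on the distribution, so that a single predictor serves all simplices.

\begin{proposition}\label{prop:universal}
There are probability distributions $Q_\tau$ on $X$, for $\tau\in X^M$, with the following property. For every $\sigma\in\Rips(r)$ there is a distribution $p_\sigma$, supported on points within $tr$ of some vertex of $\sigma$, such that
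\[
\EE_{\tau}\KL(p_\sigma\|Q_\tau)\leq f+2,
\]
where $\tau$ is uniform in $\sigma^M$.
\end{proposition}

\begin{proof}
Let $P$ be a rule with $M$ inputs and let $Q=(Q_\tau)$ be a family of distributions. For $z\in\Omega$, let $\ell(z;P,Q)$ be the expectation of $\KL(P_\alpha\|Q_\tau)$, where $\alpha$ and $\tau$ are the two halves of a uniformly random reordering of $z$.

Given a distribution $\pi$ on $\Omega$, let $\xi=(A,Z)$ be a uniformly random reordering of a draw from $\pi$, split into halves. Let $P$ be the rule of Proposition~\ref{prop:bayes}, with output $Y$. Let $Q^0_\tau$ be the conditional law of $Y$ given $Z=\tau$, chosen arbitrarily if $\tau$ has probability zero. Then
\[
\EE_\pi\ell(\cdot\,;P,Q^0)=\EE\log\frac{P_A(Y)}{Q^0_Z(Y)}=H(Y\mid Z)-H(Y\mid A)\leq f .
\]
Let $Q_\tau$ be the average of $Q^0_\tau$ and the uniform distribution on $X$. Then $\ell(\cdot\,;P,Q)$ takes values in $[0,\log2n]$ and has $\pi$-mean at most $f+\log2$.

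Use this function as the response to each $\pi_i$ in Theorem~\ref{thm:hedge}, with $b=\log 2n$. From now on, let $P$ and $Q$ denote the averages of the $T$ rules and the $T$ families so obtained. The rule $P$ still has radius $tr$. By joint convexity, $\ell(z;P,Q)\leq f+2$ for \emph{every} $z\in\Omega$.

For $\sigma\in\Rips(r)$, average this inequality over $z\in\sigma^{2M}$. It follows that some $\alpha\in\sigma^M$ satisfies $\EE_\tau\KL(P_\alpha\|Q_\tau)\leq f+2$. We take $p_\sigma=P_\alpha$.
\end{proof}

\section{From Centers to a Sparse Nerve}\label{sec:nerve}

We now replace each $p_\sigma$ by a single point and each $Q_\tau$ by a short list. Put
\[
\gamma=4(f+3),\qquad\lambda=2(k+7)\log n,\qquad\mu=\lambda e^{\gamma}=O\big(k(\log n)\,n^{8\delta^t}\big).
\]
Choose independent uniform variables $u_y\in[0,1]$ for $y\in X$, and define
\[
\Lambda(\tau)=\{y\in X\mid u_y\leq\mu\,Q_\tau(y)\},\qquad\tau\in X^M .
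\]

\begin{lemma}\label{lem:lists}
With probability at least $1-n^{-4}$, the following hold.
\begin{enumerate}
\item Every list $\Lambda(\tau)$ has at most $3\mu$ elements.
\item For every $\sigma\in\Rips'(r)$ there is a point $y(\sigma)$, within $tr$ of some vertex of $\sigma$, that belongs to $\Lambda(\tau)$ for at least half of the tuples $\tau\in\sigma^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The size of $\Lambda(\tau)$ is a sum of independent indicators with mean at most $\mu$, so $\EE e^{|\Lambda(\tau)|}\leq e^{(e-1)\mu}$. It therefore exceeds $3\mu$ with probability at most $e^{-\mu}\leq n^{-2(k+7)}$. There are at most $n^k$ lists, so (1) fails with probability at most $n^{-5}$.

Fix $\sigma$ and write $p=p_\sigma$. For any distribution $q$ we have $\sum_{y:\,q(y)>p(y)}p(y)\log(q(y)/p(y))\leq1$. Hence, if $y$ is drawn from $p$ and $\tau$ is drawn independently and uniformly from $\sigma^M$, the positive part of $\log(p(y)/Q_\tau(y))$ has mean at most $f+3$. By Markov's inequality, the event $p(y)>e^{\gamma}Q_\tau(y)$ has probability at most $\frac14$.

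Call a point $y$ in the support of $p$ \emph{good} if $p(y)\leq e^\gamma Q_\tau(y)$ for at least half of the $\tau\in\sigma^M$. The good points then have total $p$-mass at least $\frac12$. Any good point with $u_y\leq\lambda p(y)$ can serve as $y(\sigma)$. The probability that there is none is
\[
\prod_{y\text{ good}}\max\{0,1-\lambda p(y)\}\leq e^{-\lambda/2}=n^{-(k+7)} .
\]
Since $\Rips'(r)$ has at most $n^{k+2}$ simplices, (2) fails with probability at most $n^{-5}$.
\end{proof}

Fix lists and centers $y(\sigma)$ as in the lemma. A flag may have $k+2$ members, but far fewer lists suffice to contain all their centers. Let
\[
s=\lceil6\log(k+3)\rceil\cdot\lceil1+2M\log(k+2)\rceil=O(k^{1/4}\log^2k).
\]

\begin{lemma}\label{lem:flag}
For every flag $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ of $\Rips'(r)$, the centers $y(\sigma_0),\dots,y(\sigma_j)$ lie in a union of at most $s$ lists.
\end{lemma}

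\begin{proof}
Group the members of the flag by the value of $\lfloor\log|\sigma_i|/\log(1+1/M)\rfloor$. There are at most $1+2M\log(k+2)$ groups. Let $\sigma^*$ be the largest member of one group, and let $\tau$ be uniform in $(\sigma^*)^M$.

For any member $\sigma$ of this group, $\tau$ lies in $\sigma^M$ with probability at least $(1+1/M)^{-M}\geq1/e$, and conditionally on this event it is uniform in $\sigma^M$. Hence $y(\sigma)\in\Lambda(\tau)$ with probability at least $1/(2e)>\frac16$. The lists of $\lceil6\log(k+3)\rceil$ independent tuples therefore all miss $y(\sigma)$ with probability at most $1/(k+3)$. The group has at most $k+2$ members, so some choice of tuples misses none of their centers.
\end{proof}

\begin{definition}
The complex $\Sp(r)$ consists of the simplices of $\Rips'((2t+1)r)$ that are contained in a union of at most $s$ lists.
\end{definition}

\begin{proposition}\label{prop:factor}
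The complex $\Sp(r)$ has at most $(k\log n)^{O(k)}n^{O(k\delta^t)}$ simplices. The assignment $\sigma\mapsto y(\sigma)$ is a simplicial map from the barycentric subdivision of $\Rips'(r)$ to $\Sp(r)$, and the composite
\[
|\Rips'(r)|\xrightarrow{\ y\ }|\Sp(r)|\subseteq|\Rips((2t+1)r)|
\]
is homotopic to the inclusion.
\end{proposition}

\begin{proof}
There are at most $n^{Ms}$ choices of $s$ tuples, and the union of their lists has at most $3\mu s$ points. Thus $\Sp(r)$ has at most $n^{Ms}(3\mu s)^{k+2}$ simplices. By Lemma~\ref{lem:param}, $Ms=O(\sqrt k\log^2k)=O(k\delta^t)$, and the size bound follows.

Let $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ be a flag. Each of its centers is within $tr$ of a vertex of $\sigma_j$, so the set
\[
\sigma_j\cup\{y(\sigma_0),\dots,y(\sigma_j)\}
\]
has diameter at most $(2t+1)r$. With Lemma~\ref{lem:flag}, this shows that the centers span a simplex of $\Sp(r)$. It also shows that $y$ and the inclusion map the realization of the flag into a common simplex of $\Rips((2t+1)r)$. The straight-line homotopy completes the proof.
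\end{proof}

\begin{remark}
For $x\in X$, let $U_x$ be the union of the open stars, in the barycentric subdivision, of the simplices with center $x$. These sets cover $|\Rips'(r)|$, and their nerve is exactly the image of $y$. We work with the larger complex $\Sp(r)$ because it can be listed without listing $\Rips'(r)$.
\end{remark}

\section{Main Theorems}\label{sec:main}

It remains to connect the complexes at different scales.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $t\geq1$ be such that the number $\delta$ in \eqref{eq:delta} is at most $\frac12$. The Rips filtration of every $n$-point metric space has a $(2t+1)$-approximation in degrees at most $k$ of size at most
\[
(k\log n)^{O(k)}\,n^{O(k\delta^t)} .
\]
\end{theorem}

\begin{proof}
Let $c=2t+1$. Call $i\in\mathbb Z$ \emph{idle} if no distance of $X$ lies in $(c^i,c^{i+1}]$. At most $\binom n2$ indices are not idle. For each $i$ we define a complex $\Sp_i$ and maps
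\[
|\Rips'(c^i)|\xrightarrow{\ a_i\ }|\Sp_i|\xrightarrow{\ b_i\ }|\Rips'(c^{i+1})|,
\]
where $b_i$ is an inclusion and $b_ia_i$ induces the structure map on $\Hg_q$ for $q\leq k$.

If $i$ is not idle, take $\Sp_i=\Sp(c^i)$ and use Proposition~\ref{prop:factor}. If $i$ is idle, then the relation $d\leq c^i$ is transitive, because $c\geq2$. Hence $\Rips(c^i)$ is a disjoint union of simplices. Let $\Sp_i$ consist of the first vertex of each component in a fixed ordering of $X$, and let $a_i$ collapse each component to that vertex.

Put $h_i=a_{i+1}b_i:|\Sp_i|\to|\Sp_{i+1}|$. This map is simplicial on the barycentric subdivision, so it is cellular. It is the identity when $i$ and $i+1$ are both idle. Let $\Tel$ be the mapping telescope of the $h_i$, with the cylinders of these identity maps omitted. Fewer than $n^2$ cylinders remain, so $\Tel$ has the stated size. For $c^i\leq r<c^{i+1}$, let $\Tel(r)$ be the part of the telescope up to $\Sp_i$. It deformation retracts onto $\Sp_i$, and under these retractions the inclusions induce the maps $h_i$.

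Fix $q\leq k$, and write $\mathsf M(r)=\Hg_q(\Rips(r))$ and $\mathsf N(r)=\Hg_q(\Tel(r))$. For $c^i\leq r<c^{i+1}$, consider
\[
\mathsf M(r)\to\mathsf M(c^{i+1})\xrightarrow{a_{i+1}}\Hg_q(\Sp_{i+1})=\mathsf N(cr),\qquad
\mathsf N(r)=\Hg_q(\Sp_i)\xrightarrow{\ b_i\ }\mathsf M(c^{i+1})\to\mathsf M(cr).
\]
On homology, $b_ia_i$ is a structure map of $\mathsf M$ and $a_{i+1}b_i$ is a structure map of $\mathsf N$. It follows that both families are natural in $r$. The composite $\mathsf M(r)\to\mathsf M(c^2r)$ consists of $b_{i+1}a_{i+1}$ and structure maps. The composite $\mathsf N(r)\to\mathsf N(c^2r)$ equals $a_{i+2}b_{i+1}a_{i+1}b_i=h_{i+1}h_i$. Thus both are structure maps, and we have a $c$-interleaving.
\end{proof}

For running times, we count field operations, real arithmetic including $\exp$, $\log$ and rounding, and uniform random draws at unit cost.

\begin{theorem}\label{thm:algo}
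Under the same assumptions, a randomized algorithm takes the distance matrix of $X$ and, with probability at least $1-n^{-2}$, returns the barcodes in degrees at most $k$ of a $(2t+1)$-approximation. It runs in time $(k\log n)^{O(k)}n^{O(k\delta^t)}$.
\end{theorem}

\begin{proof}
We follow the construction at each scale that is not idle. Proposition~\ref{prop:bayes} requires only marginals, entropies and conditional laws of tables with at most $n^{2M+1}$ entries. The copies in Lemma~\ref{lem:resample} occur only in its analysis. Proposition~\ref{prop:universal} repeats this computation $O(M\log^32n)$ times. So the lists can be found in time $k^{O(k)}n^{O(M)}$. By Lemma~\ref{lem:lists}, they have properties (1) and (2) at all of these scales with probability at least $1-n^{-2}$. The algorithm stops if it finds that either property fails.

We list $\Sp_i$ by running through the $n^{Ms}$ choices of tuples. The map $h_{i-1}$ needs centers only for the simplices of $\Sp_{i-1}$. We take $y(\sigma)$ to be the first point of $X$ satisfying (2), and find it by testing $n$ points against at most $(k+2)^M$ lists. On a simplex, the cellular chain map of $h_{i-1}$ is a signed sum over at most $(k+2)!$ flags. This gives the filtered boundary matrix of $\Tel$, which can be reduced in time cubic in its number of cells \cite{ZC}.
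\end{proof}

\begin{corollary}\label{cor:main}
The bounds on size and time hold in the form $(k\log n)^{O(k)}n^{E}$ in each of the following cases:
\begin{enumerate}
\item factor $2t+1$ and $E=O_t\big(k/(\log k)^t\big)$, for fixed $t\geq1$ and all $k\geq2$;
\item factor $O\big(\sqrt{\log k/\log\log k}\big)$ and $E=k\cdot2^{-\Omega(\sqrt{\log k/\log\log k})}$, for large $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), only finitely many $k$ have $\delta(k,t)>\frac12$, and for these we use $\Rips'$ itself. For (2), take the largest $t$ with $\delta(k,t)\leq\frac12$.
\end{proof}

\section{Applications}

The first consequence concerns the Rips barcode itself.

\begin{corollary}
Fix $t\geq1$ and $k\geq2$. The degree $k$ Rips barcode of an $n$-point metric space has at most $(k\log n)^{O(k)}n^{O_t(k/(\log k)^t)}$ bars $[r,r')$ with $r'>(2t+1)r$.
\end{corollary}

\begin{proof}
As before, we may assume $\delta\leq\frac12$. The number of such bars born at $r$ is at most the rank of $\Hg_k(\Rips(r))\to\Hg_k(\Rips((2t+1)r))$. By Proposition~\ref{prop:factor}, this map factors through $\Hg_k(\Sp(r))$. There are at most $\binom n2$ possible values of $r$.
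\end{proof}

Suppose next that $X$ lies in a larger metric space, and let $\check{\mathcal C}(r)$ be the nerve of the closed balls of radius $r$ around its points. Since $\Rips(r)\subseteq\check{\mathcal C}(r)\subseteq\Rips(2r)$, Theorems~\ref{thm:main} and~\ref{thm:algo} hold for this \v Cech filtration with the factor doubled. By the Persistent Nerve Lemma \cite{CO}, they therefore hold for unions of balls in a normed space of any dimension.

The factorization also applies to filtered covers that do not come from a metric.

\begin{corollary}
Let $U_1^r,\dots,U_n^r$ be sets increasing with $r$, and let $\Nrv(r)$ be their nerve. Suppose that $U_i^r\cap U_j^r\neq\emptyset$ always implies $U_j^r\subseteq U_i^{r+\varepsilon}$. If $\delta(k,t)\leq\frac12$, then for each $r$ the inclusion of the $(k+1)$-skeleton of $\Nrv(r)$ in $\Nrv(r+(2t+1)\varepsilon)$ factors up to homotopy through a complex with at most $(k\log n)^{O(k)}n^{O(k\delta^t)}$ simplices.
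\end{corollary}

\begin{proof}
Give the vertices of $\Nrv(r)$ the path metric of its $1$-skeleton, truncated at $2t+2$. Then $\Nrv(r)\subseteq\Rips(1)$. If $i$ and $j$ are joined by a path of length $p$, induction along the path gives $U_j^r\subseteq U_i^{r+p\varepsilon}$. Hence $\Rips(2t+1)\subseteq\Nrv(r+(2t+1)\varepsilon)$, and Proposition~\ref{prop:factor} applies.
\end{proof}

\section{Lower Bounds}

Two examples explain the form of the result.

\subsection{Small factors}

The first is the Tur\'an example used by McCabe \cite{McCabe}. Split $X$ into $k+1$ parts of size $p$, with distance $2$ within a part and distance $1$ between parts. For $1\leq r<2$, the complex $\Rips(r)$ is the join of $k+1$ discrete sets, so $\Hg_k(\Rips(r))$ has dimension $(p-1)^{k+1}$. If $\Tel$ is a $c$-approximation with $c<\sqrt2$, the identity map of this vector space factors through $\Hg_k(\Tel(c))$. Thus the optimal exponent is at least $k+1$ for $c<\sqrt2$, whereas it is $O(k/\log k)$ for $c=3$.

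\subsection{Maps on vertices}

The second example shows why we assign centers to simplices.

\begin{proposition}\label{prop:landmark}
Fix positive integers $c$ and $k$. There are arbitrarily large $n$-point metric spaces $X$ and a scale $r$ with the following property. If $\psi:X\to X$ moves every point by at most $cr$, then $\psi(\Rips(r))$ has $\Omega_k\big(n^{(k+1)/(4c+3)}\big)$ simplices of dimension $k$.
\end{proposition}

\begin{proof}
For each $\Delta\geq3$ there is a connected $\Delta$-regular graph of girth at least $4c+3$ with at most $\Delta^{4c+3}$ vertices \cite{ES}. Let $X$ be its vertex set with the path metric, and let $r=2$. Choose a shortest path from each $x$ to $\psi(x)$. If $\psi(x)\neq x$, call the second vertex of this path the parent of $x$. By counting, some vertex $v$ is the parent of at most one vertex.

For each neighbor $x$ of $v$ that does not have $v$ as its parent, the walk $v,x,\dots,\psi(x)$ does not backtrack and has length at most $2c+1$. These walks are distinct, so by the girth assumption their endpoints are distinct. The neighbors of $v$ span a simplex of $\Rips(2)$, whose image therefore has at least $\Delta-1$ vertices and at least $\binom{\Delta-1}{k+1}$ faces of dimension $k$.
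\end{proof}

\section{Discussion}

At every scale, the Rips complex of any metric space has a cover whose nerve has $n^{o(k)}$ simplices up to dimension $k+1$ and carries all long-lived homology in degrees at most $k$. The intersections of this cover need not be approximately acyclic. The approximation comes from the bounded diameters of the cover elements, which is why its factor, unlike the error term in \cite{GS}, does not grow with the dimension.

The result is asymptotic in $k$. The constant in \eqref{eq:delta} is far too large for the construction to be useful in the degrees computed in practice, and we have not tried to optimize it.

We also do not determine the optimal exponent. Our bounds remain of the form $k^{1-o(1)}$, and we do not know whether a constant factor permits size $n^{O(k^{1-\alpha})}$ for some $\alpha>0$. By Sections~\ref{sec:nerve} and~\ref{sec:main}, it would suffice to prove Proposition~\ref{prop:bayes} with radius $O(r)$ and excess $O(M^{-\beta}\log n)$ for some $\beta>0$. This is a question about exchangeable sequences alone.

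\begin{thebibliography}{99}

\bibitem{AP} B.~Awerbuch and D.~Peleg, \emph{Sparse partitions}, Proc. FOCS (1990), 503--513.

\bibitem{BLM} M.~Bun, R.~Livni and S.~Moran, \emph{An equivalence between private classification and online prediction}, Proc. FOCS (2020).

\bibitem{CBL} N.~Cesa-Bianchi and G.~Lugosi, \emph{Prediction, Learning, and Games}, Cambridge University Press, 2006.

\bibitem{CO} F.~Chazal and S.~Oudot, \emph{Towards persistence-based reconstruction in Euclidean spaces}, Proc. SoCG (2008), 232--241.

\bibitem{CKR} A.~Choudhary, M.~Kerber and S.~Raghvendra, \emph{Polynomial-sized topological approximations using the permutahedron}, Discrete Comput. Geom. 61 (2019); arXiv:1601.02732.

\bibitem{CRS} O.~Chubet, S.~Raghvendra and D.~R.~Sheehy, \emph{Combinatorial sparsification of Vietoris--Rips filtrations}, arXiv:2612.27430 (2026).

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

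\bibitem{DFW} T.~K.~Dey, F.~Fan and Y.~Wang, \emph{Computing topological persistence for simplicial maps}, Proc. SoCG (2014), 345--354.

\bibitem{ES} P.~Erd\H os and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251--257.

\bibitem{FS} Y.~Freund and R.~E.~Schapire, \emph{Adaptive game playing using multiplicative weights}, Games Econom. Behav. 29 (1999), 79--103.

\bibitem{GS} D.~Govc and P.~Skraba, \emph{An approximate nerve theorem}, Found. Comput. Math. 18 (2018); arXiv:1608.06956.

\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan, \emph{The communication complexity of correlation}, IEEE Trans. Inform. Theory 56 (2010), 438--449.

\bibitem{Leitao} A.~Leit\~ao, \emph{It's all about covers: persistent homology of cover refinements}, preprint (2026).

\bibitem{McCabe} K.~McCabe, \emph{Lower bounds for approximating the Vietoris--Rips filtration}, arXiv:2607.06524 (2026).

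\bibitem{Montanari} A.~Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. 19 (2008), 385--403.

\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA (2012), 373--387.

\bibitem{Sheehy} D.~R.~Sheehy, \emph{Linear-size approximations to the Vietoris--Rips filtration}, Discrete Comput. Geom. 49 (2013), 778--796.

\bibitem{ZY} Z.~Zhang and R.~W.~Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory 44 (1998), 1440--1452.

\bibitem{ZC} A.~Zomorodian and G.~Carlsson, \emph{Computing persistent homology}, Discrete Comput. Geom. 33 (2005), 249--274.

\end{thebibliography}
\end{document}
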